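\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\lk}{\operatorname{lk}}

\title[Powers in generic Artinian reductions]{The anisotropicity of the volume
polynomial of a simplicial sphere in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $D$ is a simplicial sphere of dimension $d-1$, $k_1$ is a field, and $A$
is the generic Artinian reduction of $k_1[D]$. Papadakis and Petrotou asked
whether, in characteristic $2$, every nonzero $u \in A_i$ satisfies $u^t \neq 0$
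for all $t \leq d/i$. We prove that the answer is positive for $i=1$, for every
sphere and over every field. Equivalently, the volume polynomial of $A$ has no
nontrivial zero. For strongly edge decomposable spheres we prove that the answer
is positive for all $i$, again over every field. The proofs use valuations in
place of differential operators. The question is not settled here for a general
sphere and $i \geq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The starting point of the present work is the paper \cite{PP} of Papadakis and
Petrotou. Assume $D$ is a simplicial sphere whose facets have $d$ vertices, and
denote by $A$ the generic Artinian reduction of its Stanley-Reisner ring over a
field $k_1$. They proved that, when $k_1$ has characteristic $2$, no nonzero
homogeneous element of $A$ of degree at most $d/2$ has zero square. This property,
called generic anisotropicity, gave a second proof of the g-conjecture for spheres,
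after the one of Adiprasito \cite{A}.

Two questions of \cite{PP} concern us here. The first is what survives in other
characteristics. In \cite[Section~10]{PP} the case of polygons is treated over an
arbitrary field. The second is posed at the end of \cite[Section~14]{PP}: in
characteristic $2$, is $u^t \neq 0$ for every nonzero $u \in A_i$ whenever
$ti \leq d$, and not only when $t$ is a power of $2$?

Karu and Xiao \cite{KX} transferred anisotropicity from characteristic $2$ to
characteristic $0$. The analogue for $p$-th powers in characteristic $p$ was
obtained by Karu, Larson and Stapledon \cite{KLS} and by Adiprasito, Hou, Kiyohara,
Koizumi and Stephenson \cite{AHKKS}. By lifting, it yields statements on arbitrary
powers in characteristic $0$. These arguments rest on the additivity of the
Frobenius map, so in characteristic $p$ they apply to exponents that are powers of
$p$. Fan \cite{F} proved generic anisotropicity over every field for the strongly
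edge decomposable spheres. In the negative direction, Adiprasito and Hakavuori
\cite[Appendix~B]{AH} showed that a rational homology sphere can fail the Weak
Lefschetz Property in characteristic $0$.

We prove two results in which the exponent and the characteristic are unrelated.
Theorem~\ref{thm!linear} states that, for every sphere and every field, $u^d \neq 0$
for all nonzero $u \in A_1$. For $d=2$ this is the theorem on polygons of \cite{PP}.
Theorem~\ref{thm!sed} states that, for a strongly edge decomposable sphere and every
field, $u^t \neq 0$ for all nonzero $u \in A_i$ with $ti \leq d$. For $t=2$ this is
the theorem of Fan. It follows that the second question has a positive answer for
all spheres of dimension at most $4$, see Corollary~\ref{cor!lowdimension}.

The results are partial, and they fall short of the main problems that remain in
the subject. They give no new inequalities for face numbers. In particular, they do
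not decide whether the $h$-vector of every rational homology sphere is unimodal.
For a general sphere they answer the second question only in degree $1$.

We now describe the proof of Theorem~\ref{thm!linear}. In
Section~\ref{sec!formula} we write the degree of $u^d$ as a sum of weighted $d$-th
powers, one for each facet that avoids a fixed vertex $w$. In
Section~\ref{sec!degeneration} we let the column of a second vertex $v$ approach the
column of $w$. The facets that avoid $v$ then contribute an element whose valuation
is divisible by $d$. The facets that contain $v$ contribute a sum of the same shape
in one dimension less, multiplied by a factor whose valuation is not divisible by
$d$. Hence, the two parts cannot cancel. This gives an induction, carried out in
Section~\ref{sec!linear}, over arbitrary proper sets of facets. No edge is
contracted, and this is why no assumption on $D$ is needed. In Section~\ref{sec!sed}
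the same degeneration is applied along a contractible edge, and it gives
Theorem~\ref{thm!sed}. Section~\ref{sec!remarks} explains where the first argument
stops in higher degrees.

The separation of two parts of a form by their valuations is the idea of Springer's
theorem on quadratic forms \cite[Chapter~VI]{L}. The formula of
Section~\ref{sec!formula} is a version of the localization formula of Brion
\cite{Br}, which is also used in \cite{KX}. Induction along edge contractions was
used for the Lefschetz Properties by Murai \cite{M} and for squares by Fan \cite{F}.

\section{Notation} \label{sec!notation}

Assume $k_1$ is a field. By a \emph{sphere of rank $d$} we mean a simplicial complex
of dimension $d-1$ in which the link of every face $\sigma$, including the empty
face, has the homology over $k_1$ of a sphere of dimension $d-1-\#\sigma$. Every
simplicial sphere of dimension $d-1$ has this property, and links of spheres are
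spheres. The sphere of rank $0$ is $\{\varnothing\}$.

A \emph{ridge} is a face with $d-1$ vertices. We will use two standard facts, valid
for $d \geq 1$, see \cite[Chapter~5]{BH}. Each ridge lies in exactly two facets, and
any two facets are joined by a sequence of facets in which consecutive members share
a ridge.

We fix an orientation of $D$. This is an alternating function $\epsilon$ on the
ordered facets, with values $\pm 1$ in $k_1$, such that
\begin{equation} \label{eqn!orientation}
   \epsilon(\tau,j) + \epsilon(\tau,j') = 0
\end{equation}
whenever $\tau \cup \{j\}$ and $\tau \cup \{j'\}$ are the two facets containing an
ordered ridge $\tau$.

Assume $D$ is a sphere of rank $d$ with vertex set $\{1,\dots,m\}$. We set
\[
   k = k_1(a_{i,j} : 1 \leq i \leq d,\ 1 \leq j \leq m), \qquad
   R = k[x_1,\dots,x_m], \qquad f_i = \sum_{j=1}^m a_{i,j}x_j,
\]
where the $a_{i,j}$ are independent variables. The generic Artinian reduction is
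\[
   A = A(D) = R/(I_D + (f_1,\dots,f_d)),
\]
where $I_D$ is the Stanley-Reisner ideal. We denote by $a_j \in k^d$ the $j$-th column
of the matrix $(a_{i,j})$. For a sequence $\sigma$ of $d$ vertices, $[\sigma]$ is the
determinant of the corresponding columns, and $x_\sigma = \prod_{j \in \sigma} x_j$.

The algebra $A$ is Gorenstein of socle degree $d$, and $\dim_k A_i = h_i(D)$. There is
a unique linear map $\Psi_D : R_d \to k$ that factors through $A_d$ and satisfies
\begin{equation} \label{eqn!degree}
   \Psi_D(x_\sigma) = \epsilon(\sigma)/[\sigma]
\end{equation}
for every ordered facet $\sigma$, see \cite[Lemma~2.3]{AH}. The \emph{volume
polynomial} of $A$ is the form $u \mapsto \Psi_D(u^d)$ on $A_1$.

\begin{remark} \label{rem!rows}
Multiplying all columns by an invertible matrix leaves $A$ unchanged and multiplies
$\Psi_D$ by a nonzero scalar. Assume the matrix has entries in $k_1(a_w)$ and sends
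$a_w$ to the last unit vector $e_d$. Then the entries of the other new columns are
algebraically independent over $k_1(a_w)$, and they generate $k$ over this field.
\end{remark}

\begin{remark} \label{rem!link}
We will use the following description of the restriction to a link, see
\cite[Lemma~2.6]{AH}. Assume $a_w = e_d$, and write $a_j = (\hat a_j,\eta_j)$ with
$\hat a_j \in k^{d-1}$. We set $L = \lk_D(w)$ and give its vertices the columns
$\hat a_j$. For $G \in R_{d-1}$, we denote by $\hat G$ the result of substituting $0$
for the variables of the vertices outside the star of $w$, and
$-\sum_{j \in L}\eta_j x_j$ for $x_w$. Then
\[
   \Psi_D(x_w G) = c\,\Psi_L(\hat G),
\]
where $c$ is a nonzero scalar independent of $G$.
\end{remark}

For a field $E$, we denote by $\val$ the $T$-adic valuation of the field of Laurent
series $E((T))$.

\section{Statement of the main theorems} \label{sec!statement}

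The first theorem is proved in Subsection~\ref{subs!prooflinear}.

\begin{theorem} \label{thm!linear}
Assume $k_1$ is any field and $D$ is a sphere of rank $d \geq 1$. Then $u^d \neq 0$
for every nonzero $u \in A_1$. As a consequence, $u^t \neq 0$ for all
$1 \leq t \leq d$.
\end{theorem}

An edge $\{v,w\}$ of $D$ satisfies the \emph{link condition} if
$\lk_D(v) \cap \lk_D(w) = \lk_D(\{v,w\})$. The \emph{contraction} of the edge is the
complex obtained by replacing $v$ with $w$ in every face. The following notion is
due to Nevo \cite{N}.

\begin{definition} \label{dfn!sed}
A sphere $D$ is \emph{strongly edge decomposable} if it is the boundary of a simplex,
or if it has an edge satisfying the link condition whose link and whose contraction
are strongly edge decomposable spheres, of ranks $d-2$ and $d$ respectively.
\end{definition}

The class contains all spheres of dimension at most $2$ and all squeezed spheres, in
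particular the boundaries of the cyclic polytopes \cite{M}. The second theorem is
proved in Section~\ref{sec!sed}.

\begin{theorem} \label{thm!sed}
Assume $k_1$ is any field and $D$ is a strongly edge decomposable sphere of rank $d$.
If $i \geq 1$, $t \geq 2$ and $ti \leq d$, then $u^t \neq 0$ for every nonzero
$u \in A_i$.
\end{theorem}

\begin{corollary} \label{cor!lowdimension}
Assume $k_1$ has characteristic $2$ and $D$ is a simplicial sphere of dimension at
most $4$. Then $u^t \neq 0$ for every nonzero $u \in A_i$ with $ti \leq \dim D + 1$.
\end{corollary}

\begin{proof}
The cases $t=1$ and $i=0$ are trivial, and the case $i=1$ is
Theorem~\ref{thm!linear}. Since $ti \leq 5$, only $i=t=2$ remains, and this is
\cite[Theorem~3.3]{PP}.
\end{proof}

\section{A formula for the degree map} \label{sec!formula}

We fix a vertex $w$ of a sphere $D$ of rank $d \geq 1$. Assume $\sigma$ is a facet
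that does not contain $w$. There are unique elements $p_{\sigma,j} \in k$ such that
\[
   a_w = \sum_{j \in \sigma} p_{\sigma,j}\,a_j .
\]
By Cramer's rule they are quotients of brackets, hence nonzero. We denote by
$q_\sigma \in k^m$ the point with coordinates $p_{\sigma,j}$ for $j \in \sigma$, with
coordinate $-1$ at $w$, and with all other coordinates zero. By construction,
$f_1,\dots,f_d$ vanish at $q_\sigma$.

\begin{proposition} \label{prop!formula}
For all $G \in R_d$, we have
\[
   \Psi_D(G) = \sum_{\sigma \not\ni w}
       \frac{\epsilon(\sigma)\,G(q_\sigma)}{[\sigma]\prod_{j \in \sigma}p_{\sigma,j}},
\]
where the sum runs over the facets of $D$ that do not contain $w$.
\end{proposition}

\begin{proof}
Both sides are linear in $G$ and vanish on the degree $d$ part of $(f_1,\dots,f_d)$.

We claim that $R_d$ is spanned, modulo this ideal, by square-free monomials. Indeed,
assume a monomial of degree $d$ is divisible by $x_j^2$. Its support has fewer than
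$d$ elements, so some linear combination of the $f_i$ has coefficient $1$ at $j$ and
coefficient $0$ on the rest of the support. Using it to eliminate one factor $x_j$, we
get a combination of monomials with larger support. The claim follows by induction.

It remains to compare the two sides on a square-free monomial $x_\rho$. Assume first
$w \notin \rho$. The only possible nonzero term on the right is the one with
$\sigma = \rho$, and it agrees with Equation~(\ref{eqn!degree}). If $\rho$ is not a
facet, both sides are zero.

Assume now $\rho = (\tau,w)$. The nonzero terms on the right come from the facets
$\sigma = (\tau,j)$ with $j \neq w$. For such a facet
$p_{\sigma,j} = [\tau,w]/[\tau,j]$, so its term is $-\epsilon(\tau,j)/[\tau,w]$. If
$\tau$ is not a face, there are no terms. If $\tau$ is a face and $\rho$ is not, there
are two terms, and they cancel by Equation~(\ref{eqn!orientation}). If $\rho$ is a
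facet, there is one term, and by the same equation it is equal to
$\epsilon(\tau,w)/[\tau,w]$. In each case we get $\Psi_D(x_\rho)$.
\end{proof}

\section{The degeneration of one column} \label{sec!degeneration}

In this section we establish the two computations used in the rest of the paper.

Assume $r \geq 2$, $E$ is a field, $y \in E^{r-1}$ and $0 \neq h \in E$. Assume $\rho$ is
an ordered set of $r-1$ indices, and that for $j \in \rho$ we are given columns
$a_j = (\bar a_j,h_j) \in E^{r-1} \times E$ such that the $\bar a_j$ form a basis of
$E^{r-1}$. We denote by $[\rho]'$ the determinant of this basis, and we write
\[
   y = \sum_{j \in \rho} p'_{\rho,j}\,\bar a_j, \qquad
   \omega_\rho = h - T\sum_{j \in \rho} p'_{\rho,j}h_j .
\]
Hence, $\omega_\rho$ is a unit of $E[[T]]$ with constant term $h$. For one more index
$v$, we set
\[
   a_v = (Ty,h) \in E((T))^r .
\]

\begin{proposition} \label{prop!degeneration}
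We set $\sigma = (\rho,v)$ and write $e_r = \sum_{j \in \sigma}p_{\sigma,j}a_j$. Then
\[
   p_{\sigma,v} = \frac{1}{\omega_\rho}, \qquad
   p_{\sigma,j} = -\frac{T}{\omega_\rho}\,p'_{\rho,j} \quad \text{for } j \in \rho,
\]
and
\[
   [\sigma]\prod_{j \in \sigma}p_{\sigma,j}
   = \Big(-\frac{T}{\omega_\rho}\Big)^{r-1}\,[\rho]'\prod_{j \in \rho}p'_{\rho,j}.
\]
\end{proposition}

\begin{proof}
By the definitions,
\[
   a_v - T\sum_{j \in \rho}p'_{\rho,j}a_j = \omega_\rho\,e_r .
\]
Dividing by $\omega_\rho$ gives the first two equalities. The same relation gives
$[\sigma] = \omega_\rho[\rho]'$, and the third equality follows.
\end{proof}

\begin{proposition} \label{prop!valuation}
Assume $l_1,\dots,l_N$ are linear forms on $E^n$, $c_1,\dots,c_N \in E[[T]]$ and
$t \geq 1$. Assume that every $u \in E^n$ with $\sum_s c_s(0)\,l_s(u)^t = 0$ satisfies
$l_s(u) = 0$ for all $s$. If $u \in E((T))^n$ and not all $l_s(u)$ are zero, then
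\[
   \sum_{s=1}^N c_s\,l_s(u)^t
\]
is nonzero and its valuation is divisible by $t$.
\end{proposition}

\begin{proof}
We set $\nu = \min_s \val(l_s(u))$ and denote by $u_\nu \in E^n$ the coefficient of
$T^\nu$ in $u$. The forms $l_s$ have coefficients in $E$, so the coefficient of $T^\nu$ in
$l_s(u)$ is $l_s(u_\nu)$. These coefficients are not all zero. The sum has no terms of
order less than $t\nu$, and its coefficient of $T^{t\nu}$ is
$\sum_s c_s(0)\,l_s(u_\nu)^t$, which is nonzero by the assumption.
\end{proof}

\section{Anisotropicity in degree \texorpdfstring{$1$}{1}} \label{sec!linear}

\subsection{Peelable families}

Assume $V$ is a finite set and $\lambda$ is a family of $r$-element subsets of $V$. For
$v \in V$, we set
\[
   \lambda - v = \{\sigma \in \lambda : v \notin \sigma\}, \qquad
   \lambda / v = \{\sigma \setminus \{v\} : v \in \sigma \in \lambda\}.
\]

\begin{definition} \label{dfn!peelable}
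The empty family is \emph{peelable}. A nonempty family with $r=1$ is peelable if it has
exactly one member. A nonempty family with $r \geq 2$ is peelable if there is $v \in V$
such that $\lambda/v$ is nonempty and both $\lambda - v$ and $\lambda/v$ are peelable.
\end{definition}

\begin{proposition} \label{prop!peelable}
Every proper subset $\lambda$ of the set of facets of a sphere $D$ of rank $r \geq 1$ is
peelable.
\end{proposition}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on the cardinality of $\lambda$. If $r=1$,
then $D$ has two facets, so $\lambda$ has at most one member.

Assume $r \geq 2$ and $\lambda$ is nonempty. Since the facets of $D$ are connected through
ridges, some ridge lies in one facet that belongs to $\lambda$ and in one that does not.
We choose a vertex $v$ of this ridge. Then $\lambda/v$ is a nonempty proper subset of the
set of facets of $\lk_D(v)$, and $\lambda - v$ has fewer members than $\lambda$. Both are
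peelable by the inductive hypothesis.
\end{proof}

\subsection{The form of a family}

Assume $F$ is a field, $r \geq 1$ and $0 \neq b \in F^r$. We set
\[
   K = F(a_{i,j} : 1 \leq i \leq r,\ j \in V),
\]
where the $a_{i,j}$ are independent variables. For an $r$-element subset $\sigma$ of $V$,
we write $b = \sum_{j \in \sigma}p_{\sigma,j}a_j$. Since $b \neq 0$ and the columns are
generic, all $p_{\sigma,j}$ are nonzero. For $u = (s,(u_j)_{j \in V}) \in K \times K^V$,
we set
\[
   u(\sigma) = \sum_{j \in \sigma}p_{\sigma,j}u_j - s .
\]
Assume $\lambda$ is a family of $r$-element subsets of $V$. We order each
$\sigma \in \lambda$, choose a nonzero $c_\sigma \in F$, and define for $t \geq 1$
\[
   \Phi_\lambda(u) = \sum_{\sigma \in \lambda}
      \frac{c_\sigma\,u(\sigma)^t}{[\sigma]\prod_{j \in \sigma}p_{\sigma,j}} .
\]
A change of the order of $\sigma$ is absorbed by a change of the sign of $c_\sigma$.

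The key statement is the following. In its proof the exponent $t$ stays fixed, while $r$
decreases.

\begin{proposition} \label{prop!key}
Assume $1 \leq r \leq t$ and $\lambda$ is peelable. If $u \in K \times K^V$ satisfies
$\Phi_\lambda(u) = 0$, then $u(\sigma) = 0$ for all $\sigma \in \lambda$.
\end{proposition}

\begin{proof}
We use induction on $r$ and, for fixed $r$, on the cardinality of $\lambda$, for all
$F$, $V$, $b$ and $c_\sigma$ simultaneously. If $\lambda$ has at most one member the
statement is clear, and this covers the case $r=1$.

Assume $r \geq 2$ and $\lambda$ is nonempty, and choose $v$ as in
Definition~\ref{dfn!peelable}. We apply to $b$ and to all columns an element of
$\mathrm{GL}_r(F)$ that sends $b$ to $e_r$. The entries of the new columns are again
independent generators of $K$ over $F$, the $p_{\sigma,j}$ do not change, and
$\Phi_\lambda$ is multiplied by a nonzero scalar. Hence, we can assume $b = e_r$.

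For $j \neq v$ we write $a_j = (\bar a_j,h_j)$. We take new variables
$y = (y_1,\dots,y_{r-1})$ and $h$, and set
\[
   E = F(y,\ h,\ a_{i,j} : j \neq v).
\]
The substitution $a_v = (Ty,h)$ defines an embedding of $K$ in $E((T))$, and we regard
$u$ as a vector with coordinates in $E((T))$. We write
\[
   \Phi_\lambda(u) = P + Q,
\]
where $P$ is the sum of the terms with $v \notin \sigma$, and $Q$ is the sum of the terms
with $v \in \sigma$.

The sum $P$ is $\Phi_{\lambda - v}(u)$. Its coefficients and its linear forms are defined
over $E$. The field $E$ is generated over $F(y,h)$ by the independent variables $a_{i,j}$
with $j \neq v$, so the inductive hypothesis applies to $\Phi_{\lambda-v}$ over $E$. By
Proposition~\ref{prop!valuation}, one of the following holds:
\begin{equation} \label{eqn!first}
   u(\sigma) = 0 \text{ for all } \sigma \in \lambda - v,
   \qquad \text{or} \qquad
   P \neq 0 \text{ and } \val(P) \equiv 0 \pmod t .
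\end{equation}

We now compute $Q$. We order the members of $\lambda$ that contain $v$ as
$\sigma = (\rho,v)$, with $\rho \in \lambda/v$. We set
\[
   s' = \frac{u_v - sh}{T}, \qquad u'_j = u_j - s h_j \quad \text{for } j \neq v, \qquad
   u'(\rho) = \sum_{j \in \rho}p'_{\rho,j}u'_j - s' .
\]
By Proposition~\ref{prop!degeneration},
\begin{equation} \label{eqn!linearforms}
   u(\sigma)
   = \frac{1}{\omega_\rho}\Big(u_v - T\sum_{j \in \rho}p'_{\rho,j}u_j - s\,\omega_\rho\Big)
   = -\frac{T}{\omega_\rho}\,u'(\rho).
\end{equation}
We set $e = t - r + 1$. Using Proposition~\ref{prop!degeneration} once more, we get
\[
   Q = (-T)^e \sum_{\rho \in \lambda/v}
     \frac{c_{(\rho,v)}\,\omega_\rho^{-e}\,u'(\rho)^t}
          {[\rho]'\prod_{j \in \rho}p'_{\rho,j}} .
\]
All the units $\omega_\rho$ have the constant term $h$. If we replace them by $h$, the
last sum becomes $h^{-e}$ times the form of the family $\lambda/v$, taken with $r-1$ in
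place of $r$, with the columns $\bar a_j$ and with the vector $y$ in place of $b$. The
field $E$ is generated by the entries of the $\bar a_j$ over
$F(y,\,h,\,h_j : j \neq v)$, and these entries are independent. Hence, the inductive
hypothesis applies to this form over $E$. By Proposition~\ref{prop!valuation} and
Equation~(\ref{eqn!linearforms}), one of the following holds:
\begin{equation} \label{eqn!second}
   u(\sigma) = 0 \text{ for all } \sigma \in \lambda \text{ with } v \in \sigma,
   \qquad \text{or} \qquad
   Q \neq 0 \text{ and } \val(Q) \equiv e \pmod t .
\end{equation}

Since $2 \leq r \leq t$, we have $1 \leq e \leq t-1$. Consequently, $P$ and $Q$ cannot be
nonzero elements of the same valuation. The equality $P+Q=0$ therefore forces $P=Q=0$,
and the first alternative holds in both (\ref{eqn!first}) and (\ref{eqn!second}).
\end{proof}

\subsection{The proof of Theorem~\ref{thm!linear}} \label{subs!prooflinear}

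Assume $u = \sum_j u_j x_j \in R_1$ satisfies $\Psi_D(u^d) = 0$. We will show that $u$ is
a linear combination of $f_1,\dots,f_d$.

We fix a facet $\sigma_0$. There is a unique linear map $\phi : k^d \to k$ such that
$\phi(a_j) = u_j$ for all $j \in \sigma_0$. Assume $w$ is a vertex outside $\sigma_0$, and
denote by $\lambda$ the set of facets that do not contain $w$. It is a proper subset of the
set of facets, hence it is peelable by Proposition~\ref{prop!peelable}. We take
\[
   F = k_1(a_w), \quad V = \{1,\dots,m\} \setminus \{w\}, \quad b = a_w, \quad
   r = t = d, \quad c_\sigma = \epsilon(\sigma), \quad s = u_w .
\]
Then $K = k$ and $u(\sigma)$ is the value of $u$ at $q_\sigma$. By
Proposition~\ref{prop!formula}, we have $\Phi_\lambda(u) = \Psi_D(u^d) = 0$.
Proposition~\ref{prop!key} gives $u(\sigma_0) = 0$, that is,
\[
   u_w = \sum_{j \in \sigma_0}p_{\sigma_0,j}u_j = \phi(a_w).
\]
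This holds for every $w$ outside $\sigma_0$. Hence $u_j = \phi(a_j)$ for all $j$, and
$u = \sum_{i=1}^d \phi(e_i)f_i$. \qed

\begin{remark} \label{rem!pseudomanifolds}
Beyond the existence of the map $\Psi_D$, the proof uses only the orientation and the two
facts on ridges of Section~\ref{sec!notation}, for $D$ and for its links. Therefore,
Theorem~\ref{thm!linear} also holds for the normal pseudomanifolds that are orientable
over $k_1$. For the degree map in this generality see \cite{KX}.
\end{remark}

\section{Strongly edge decomposable spheres} \label{sec!sed}

For the induction we need a statement that includes generic linear forms as additional
factors. Assume $q \geq 0$. We adjoin to $k$ independent variables $l_{n,j}$, for
$1 \leq n \leq q$ and $1 \leq j \leq m$, and keep the notations $k$, $R$, $A$ for the
objects obtained by this field extension. We set $\ell_n = \sum_j l_{n,j}x_j$.

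\begin{proposition} \label{prop!sed}
Assume $D$ is a strongly edge decomposable sphere of rank $d$. Assume $t \geq 2$,
$i \geq 0$, and $M$ is a monomial in $\ell_1,\dots,\ell_q$ of degree $d - ti \geq 0$. Then
$\Psi_D(u^t M) \neq 0$ for every nonzero $u \in A_i$.
\end{proposition}

Theorem~\ref{thm!sed} follows by taking $q=1$ and $M = \ell_1^{d-ti}$.

\begin{proof}
We use induction on the number of vertices, for all $t$, $i$, $q$, $M$ and all extensions
of the ground field simultaneously. If $D$ is the boundary of a simplex, then
$A \cong k[x]/(x^{d+1})$, and for $d \geq 1$ each $\ell_n$ is a nonzero multiple of $x$.
The statement is clear in this case.

Otherwise, we choose an edge $\{v,w\}$ as in Definition~\ref{dfn!sed}. We denote by $L$ its
link and by $C$ its contraction. By the link condition, the contraction identifies the two
faces $\rho \cup \{v\}$, $\rho \cup \{v,w\}$ with $\rho \cup \{w\}$ for each face $\rho$ of
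$L$, and it makes no other identifications. Comparing the Hilbert series of the three
Stanley-Reisner rings, we get
\begin{equation} \label{eqn!hvector}
   h_i(D) = h_i(C) + h_{i-1}(L).
\end{equation}

\smallskip
\noindent\emph{Step 1: new coordinates.} By Remark~\ref{rem!rows} we can assume
$a_w = e_d$. For $j \neq v,w$ we write $a_j = (\bar a_j,h_j)$. We take new variables
$y = (y_1,\dots,y_{d-1})$, $h$ and $l'_1,\dots,l'_q$. We denote by $E$ the field generated
over $k_1$ by them and by all the original variables $a_{i,j}$, $l_{n,j}$ with $j \neq v$.
The substitution
\[
   a_v = (Ty,h), \qquad l_{n,v} = h\,l_{n,w} + T\,l'_n
\]
embeds $k$ in $E((T))$. It is enough to prove the statement after extending scalars to
$E((T))$. We replace the variables $x_v$, $x_w$ with
\[
   z = T x_v, \qquad x' = x_w + h x_v .
\]
In the new variables the forms $\ell_n$ have coefficients in $E$, since
\[
   \ell_n = l_{n,w}\,x' + l'_n\,z + \sum_{j \neq v,w}l_{n,j}x_j .
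\]

\smallskip
\noindent\emph{Step 2: the degree map.} We apply Proposition~\ref{prop!formula} with the
vertex $w$ to a form $G$ of degree $d$ in $x'$, $z$ and the remaining $x_j$.

The facets of $D$ that avoid both $v$ and $w$ are the facets of $C$ that avoid $w$. The
image of the fundamental cycle of $D$ is an orientation of $C$ that agrees with $\epsilon$
on them. At the points $q_\sigma$ of these facets we have $z=0$ and $x'=-1$. Hence, their
total contribution is $\Psi_C(G|_{z=0})$, where $x'$ is the variable of the vertex $w$ of
$C$.

Assume now $\sigma = (\rho,v)$ is a facet that avoids $w$. By
Proposition~\ref{prop!degeneration}, in the new coordinates we have
$q_\sigma = (-T/\omega_\rho)\,q'_\rho$, where $q'_\rho$ is the point given by
\[
   z = -1, \qquad x' = -\sum_{j \in \rho}h_j\,p'_{\rho,j}, \qquad
   x_j = p'_{\rho,j} \ \text{ for } j \in \rho,
\]
with all other coordinates zero. By the same proposition,
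\begin{equation} \label{eqn!splitting}
   \Psi_D(G) = \Psi_C(G|_{z=0}) + T\,\Theta(G), \qquad
   \Theta(G) = -\sum_{\rho}
      \frac{\epsilon(\rho,v)\,G(q'_\rho)}{\omega_\rho\,[\rho]'\prod_{j \in \rho}p'_{\rho,j}} .
\end{equation}
Here $\rho$ runs over the facets of $N = \lk_D(v)$ that avoid $w$. If $G$ has coefficients
in $E[[T]]$, then $\Theta(G) \in E[[T]]$.

We give the vertex $w$ of $N$ the variable $z$ and the column $y$, and every other vertex
$j$ of $N$ the variable $x_j$ and the column $\bar a_j$. For a form $H$ with coefficients
in $E$, we denote by $\bar H$ the result of substituting $-\sum_{j \neq v,w}h_jx_j$ for
$x'$, and then $0$ for the variables that do not belong to $N$. If $H$ has degree $d-1$,
Proposition~\ref{prop!formula} applied to $N$ gives
\[
   \Theta(zH) \equiv h^{-1}\,\Psi_N(\bar H) \pmod T .
\]

The link of $w$ in $N$ is $L$. We change the rows so that $y$ becomes the last unit vector,
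write $(\hat a_j,\eta_j)$ for the new column of $j$, and apply Remark~\ref{rem!link}. We
get a nonzero $c \in E$ such that, for every form $H$ of degree $d-2$ over $E$,
\begin{equation} \label{eqn!link}
   \Theta(z^2H) \equiv c\,\Psi_L(\hat H) \pmod T .
\end{equation}
The map $H \mapsto \hat H$ is a ring homomorphism that fixes $x_j$ for $j \in L$, and
\[
   \hat z = -\sum_{j \in L}\eta_j x_j, \qquad
   \hat\ell_n = \sum_{j \in L}\big(l_{n,j} - l_{n,w}h_j - l'_n\eta_j\big)x_j .
\]
The entries of the $\hat a_j$, for $j \in L$, together with the coefficients of
$\hat z,\hat\ell_1,\dots,\hat\ell_q$, are algebraically independent generators of $E$ over
the field generated by all the other variables. Consequently, the inductive hypothesis
applies to $L$ over $E$, with the $q+1$ linear forms
$\hat z,\hat\ell_1,\dots,\hat\ell_q$. It also applies to $C$ over $E$, with the linear
forms $\ell_n|_{z=0}$ and the ground field $k_1(y,h,l'_1,\dots,l'_q)$.

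\smallskip
\noindent\emph{Step 3: conclusion.} We choose an $E$-vector space $U$ of forms of degree $i$
in the variables of $C$ that maps isomorphically onto $A(C)_i$. We also choose an
$E$-vector space $W$ of forms of degree $i-1$ in the variables of $L$ that maps
isomorphically onto $A(L)_{i-1}$, with $W=0$ if $i=0$. Assume
\[
   f \in U \otimes_E E((T)), \qquad g \in W \otimes_E E((T))
\]
are not both zero. We claim that $\Psi_D((f+zg)^tM) \neq 0$.

After multiplying by a power of $T$, we can assume that $f$ and $g$ have coefficients in
$E[[T]]$ and that their constant terms $f_0$, $g_0$ are not both zero. If $f_0 \neq 0$,
Equation~(\ref{eqn!splitting}) gives
\[
   \Psi_D((f+zg)^tM) \equiv \Psi_C(f_0^t\,M|_{z=0}) \pmod T,
\]
and the right hand side is nonzero by the inductive hypothesis for $C$.

If $f_0=0$, then $g_0 \neq 0$, and the first term of Equation~(\ref{eqn!splitting}) is
divisible by $T^t$, hence by $T^2$. Using Equation~(\ref{eqn!link}), we get
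\[
   \Psi_D((f+zg)^tM) \equiv T\,\Theta(z^tg_0^tM)
   \equiv c\,T\,\Psi_L(g_0^t\,\hat z^{\,t-2}\hat M) \pmod{T^2}.
\]
The monomial $\hat z^{\,t-2}\hat M$ has degree $(d-2) - t(i-1)$, so the right hand side is
nonzero by the inductive hypothesis for $L$. This proves the claim.

The claim implies that the map $(f,g) \mapsto f+zg$ from
$(U \oplus W) \otimes_E E((T))$ to $A_i \otimes_k E((T))$ is injective. By
Equation~(\ref{eqn!hvector}) it is bijective. Hence, the claim applies to every nonzero
element of $A_i \otimes_k E((T))$, which finishes the proof.
\end{proof}

\section{The remaining cases} \label{sec!remarks}

\begin{remark}
The proof of Proposition~\ref{prop!key} does not extend as it stands to an element $u$ of
degree $i \geq 2$. Assume $d = ti$. The same computation then gives the exponent
$e = ti - r + 1$, where $r$ decreases from $d$ to $2$. For $i \geq 2$ one of these
exponents is equal to $t$, and at that step the valuation no longer separates $P$ from
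$Q$. For $t=2$ this is more than a defect of the method. The example of
\cite[Appendix~B]{AH}, combined with the suspension argument of \cite[Section~9]{PP},
shows that a rational homology sphere need not be generically anisotropic over
$\mathbb{Q}$.
\end{remark}

\begin{remark}
After Corollary~\ref{cor!lowdimension}, the first undecided case of the question of
\cite[Section~14]{PP} is the following. Assume $k_1$ has characteristic $2$ and $D$ is a
simplicial sphere of dimension $5$. Is $u^3 \neq 0$ for every nonzero $u \in A_2$? By
Theorem~\ref{thm!sed}, a counterexample cannot be strongly edge decomposable.
\end{remark}

\end{document}
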